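# The exact cost of quantizing large-alphabet distributions in KL divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler, Tang and Polyanskiy showed that an arcsinh compander with $N$ levels per entry represents distributions on $K$ letters with average Kullback–Leibler loss at most about $\log^2K/(24N^2)$. We determine the optimal loss over all quantizers of the same rate. As $K\to\infty$ it is asymptotic to
$$-\log(1-1/N)-1/N,$$
uniformly over rates, both in the worst case and under a least favourable prior. This follows from an estimate of the KL covering number of the simplex that is sharp up to a polynomial in $K$ at every radius. We also find the asymptotically exact average and worst-case losses of entrywise quantizers, closing the gaps in the minimax compander theorem.

## 1. Introduction

Logarithms are natural, and $c,C$ denote positive absolute constants that may change from line to line. Let $\Delta$ be the probability simplex on $K\ge2$ letters and $D$ the KL divergence. Define
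$$R(K,M)=\inf_{\mathcal Z}\sup_{x\in\Delta}\min_{z\in\mathcal Z}D(x\|z),\qquad A(K,M)=\sup_P\inf_{\mathcal Z}\mathbb E_{X\sim P}\min_{z\in\mathcal Z}D(X\|z),$$
where $\mathcal Z\subset\Delta$ has at most $M$ points and $P$ is a prior on $\Delta$. Clearly $A\le R$. By [1], $A(K,M)$ equals the *degrading cost*: the largest loss of mutual information that can be forced by reducing the output of a $K$-input channel to $M$ letters.

An *$N$-level scalar quantizer* partitions $[0,1]$ into at most $N$ intervals for each coordinate, and decodes the $K$ interval indices by an arbitrary map into $\Delta$. The partitions may differ between coordinates. Every compander is of this type. Let $R_{\rm sc}(K,N)$ and $A_{\rm sc}(K,N)$ be the analogues of $R$ and $A$ for this class.

### Previous results

**Scalar quantizers.** The main theorem of Adler, Tang and Polyanskiy [1] solves a single-letter minimax problem in the limit $N\to\infty$. It gives a compander whose average loss in that limit is at most $(\frac1{24}+o(1))N^{-2}\log^2K$. For actual priors on $\Delta$, their lower bound is smaller by a factor of about 2. Moreover, it concerns only the "raw" loss, which is an upper bound for the true loss. Their worst-case upper bound is $(1+o(1))N^{-2}\log^2K$, for $N\ge C\log K$.

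**General quantizers.** Bounds here have the form $(\text{coefficient})\cdot M^{-2/(K-1)}$.

- For $A$, Tal [2] proved a lower bound with coefficient about $e/(4\pi K)$. Upper bounds with coefficients $O(K^2)$ and $O(K)$ are in [3] and [4]. Bounds for Dirichlet priors are in [5].
- For $R$, Tang [6] proved a lower bound with constant coefficient and an upper bound with coefficient $800\log K$.
- Compton, Lugosi, Mourtada, Qian and Zhivotovskiy [7, §6.2] sharpened Tang's upper bound for bounded radii, using Hellinger covers and ratio covers of size $2^{O(K)}$.

We therefore claim no novelty for the order of magnitude $M^{-2/(K-1)}$. These methods lose a factor exponential in $K$ in the codebook size, and so do not determine the leading constant of the loss.

### New results

For real $N>1$ put
$$\Psi(N)=-\log\Big(1-\frac1N\Big)-\frac1N=\frac1{2N^2}+\frac1{3N^3}+\cdots,$$
and let $\nu:(0,\infty)\to(1,\infty)$ be the inverse of $\Psi$.

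**Theorem 1.** For every $K\ge2$ and $\varepsilon>0$:

(a) If $A(K,M)\le\varepsilon$, then $M\ge \nu(\varepsilon)^{K-1}/\sqrt{eK}$.

(b) If $M\ge CK^3(\log K)\,\nu(\varepsilon)^{K-1}$, then $R(K,M)\le\varepsilon$.

Thus the optimal description length at loss $\varepsilon$ is $(K-1)\log_2\nu(\varepsilon)+O(\log K)$ bits, uniformly in $\varepsilon$.

**Corollary 2.** As $K\to\infty$, uniformly in $M\ge2$, both $A(K,M)$ and $R(K,M)$ equal
$$(1+o(1))\,\Psi\big(M^{1/(K-1)}\big).$$
For $M\ge2^{K-1}$ the relative error is $O(\log K/K)$. In particular, with a fixed number $b>0$ of bits per entry, the optimal loss tends to $-\log(1-2^{-b})-2^{-b}$.

For scalar quantizers define
$$\chi(h)=\log\frac{\sinh(h/2)}{h/2},\qquad \varphi(h)=\chi(h)+\frac h2\coth\frac h2-1 .$$

**Theorem 3.**

(a) As $\min(K,N)\to\infty$,
$$A_{\rm sc}(K,N)=(1+o(1))\,\chi\Big(\frac{\log K}N\Big).$$
Moreover, for each $\eta>0$ there are symmetric priors $P_K$ with densities, independent of $N$, under which every $N$-level scalar quantizer has average loss at least $(1-\eta)\chi(\log K/N)$ once $K,N\ge n_0(\eta)$.

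(b) As $K\to\infty$, uniformly in $N\ge1$,
$$R_{\rm sc}(K,N)=\Big(1+O\Big(\frac{\log\log K}{\log K}\Big)\Big)\varphi\Big(\frac{\log K}N\Big).$$

When $N/\log K\to\infty$, which includes the regime of the main theorem of [1], the optimal losses are therefore asymptotically as follows.

| | Least favourable prior | Worst case |
|---|---|---|
| Scalar, $N$ levels | $\log^2K/(24N^2)$ | $\log^2K/(8N^2)$ |
| General, $M=N^{K-1}$ | $1/(2N^2)$ | $1/(2N^2)$ |

Theorem 3(a) removes the factor 2 in [1], and does so for the true loss and arbitrary decoders. Theorem 3(b) improves their worst-case constant from $1$ to the optimal $1/8$. The scalar quantizers below are explicit. The codebook in Theorem 1(b) is random, and we do not claim an efficient encoder for it.

## 2. Preliminaries

Let $d(t,u)=t\log(t/u)-t+u\ge0$, which is homogeneous of degree one, and let $g(r)=r-1-\log r\ge0$. For $x\in\Delta$ and $u\in(0,\infty)^K$, writing $|u|=\sum u_i$,
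$$\sum_i d(x_i,u_i)=D\big(x\,\|\,u/|u|\big)+g(|u|).\tag{1}$$

The series for $\Psi$ shows that $N^2\Psi(N)$ decreases to $1/2$. Hence
$$2\varepsilon\,\nu(\varepsilon)^2\ge1,\qquad \nu(\lambda\varepsilon)\ge\lambda^{-1/2}\nu(\varepsilon)\quad(\lambda\ge1).\tag{2}$$

Put $\pi_n=n^ne^{-n}/n!$, with $0^0=1$. The classical tree-function identity states that $\sum_{n\ge0} n^n(\tau e^{-\tau})^n/n!=1/(1-\tau)$ for $0\le\tau<1$. Take $\tau=1-1/\nu(\varepsilon)$. Then $g(\tau)=\varepsilon$, so $\tau e^{-\tau}=e^{-1-\varepsilon}$ and
$$\sum_{n\ge0}\pi_ne^{-n\varepsilon}=\nu(\varepsilon).\tag{3}$$

Let $\Phi(\theta)=1-\theta\cot\theta+\log(\theta/\sin\theta)$ on $(0,\pi)$. We use the classical formula
$$\frac1\pi\int_0^\pi e^{-t\Phi(\theta)}\,d\theta=\frac{t^te^{-t}}{\Gamma(t+1)}\qquad(t\ge0).\tag{4}$$
To check it for $t>0$, evaluate Hankel's integral $t^t/\Gamma(t+1)=\frac1{2\pi i}\int e^{tw}w^{-t-1}dw$ along $w=\theta e^{i\theta}/\sin\theta$, $|\theta|<\pi$. On this contour $w-\log w=1-\Phi(\theta)$ and $dw/w=(i+\text{an odd function})\,d\theta$.

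The Taylor coefficients of $\Phi$ are nonnegative, so $\Phi$ is a convex increasing bijection onto $(0,\infty)$. Also $\Phi'e^{-\Phi}$ is bounded, because $\Phi\sim\pi/(\pi-\theta)$ and $\Phi'\sim\pi/(\pi-\theta)^2$ as $\theta\to\pi$.

We quote two facts about log-concave laws.

**Fact A** (Bobkov [8], Bobkov–Houdré [9]). If a random vector has independent coordinates with log-concave densities and variances at most 2, then every integrable locally Lipschitz function $F$ of it satisfies
$$\mathbb E|F-\operatorname{med}F|\le C\,\mathbb E\|\nabla F\|_2.$$
Here med denotes a median, and $C$ does not depend on the dimension.

**Fact B** ([10, Lemma 5.5]). A log-concave density on $\mathbb R$ with variance $\sigma^2$ is bounded by $1/\sigma$.

## 3. Proof of Theorem 1(a)

The hard priors are Shtarkov's normalized maximum likelihood distributions on types [11]. The use of the tree function to study their normalizing constants is standard; see [12].

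For $n\ge1$, let $k$ range over nonnegative integer vectors with sum $n$, and set
$$P_n(\{k/n\})=\frac1{S_n}\binom nk\prod_i(k_i/n)^{k_i},$$
where $S_n$ normalizes the total mass. Put $S_0=1$. For every $z\in\Delta$, the multinomial theorem gives
$$\mathbb E_{P_n}e^{-nD(X\|z)}=\frac1{S_n}\sum_k\binom nk\prod_i z_i^{k_i}=\frac1{S_n}.$$
If $|\mathcal Z|\le M$, Jensen's inequality then yields
$$\exp\Big(-n\,\mathbb E_{P_n}\min_{z\in\mathcal Z}D(X\|z)\Big)\le\sum_{z\in\mathcal Z}\mathbb E_{P_n}e^{-nD(X\|z)}\le \frac M{S_n}.$$
So $A(K,M)\le\varepsilon$ implies $S_n\le Me^{n\varepsilon}$ for all $n\ge0$.

Since $\pi_nS_n=\sum_k\prod_i\pi_{k_i}$, identity (3) gives, for every $\delta>0$,
$$\nu(\varepsilon+\delta)^K=\sum_n\pi_nS_ne^{-n(\varepsilon+\delta)}\le M\nu(\delta).$$
Take $\delta=\varepsilon/(K-1)$. By (2), $\nu(\varepsilon+\delta)\ge\nu(\varepsilon)\sqrt{1-1/K}$ and $\nu(\delta)\le\nu(\varepsilon)\sqrt{K-1}$. Hence
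$$M\ge\nu(\varepsilon)^{K-1}(1-1/K)^{(K-1)/2}K^{-1/2}\ge\nu(\varepsilon)^{K-1}/\sqrt{eK}.\qquad\blacksquare$$

## 4. Proof of Theorem 1(b)

Fix $\varepsilon>0$ and write $\nu=\nu(\varepsilon)$ and $a=e^{-\varepsilon}$. We construct a random codeword that covers any given $x\in\Delta$, including boundary points, with probability at least $cK^{-2}\nu^{-(K-1)}$.

### 4.1 The codeword distribution

For $t\ge0$, let $G$ have the Gamma law with shape $t+1$ and scale 1. Independently, let $\Theta\in(0,\pi)$ have density proportional to $e^{-t\Phi}$. Let $\mu_t$ be the law of
$$u=aGe^{-V},\qquad V=\Phi(\Theta).$$
For $t=0$ this is the Zolotarev and Chambers–Mallows–Stuck representation [13] of the exponential of a totally skewed 1-stable variable. The moments of that law were used for entropy estimation in [14].

**Lemma 4.** The measure $q(du)=\nu^{-1}e^u\mu_0(du)$ is a probability measure with a decreasing density on $(0,\infty)$. For every $t\ge0$,
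$$\frac{d\mu_t}{dq}(u)=\nu\,e^{\varepsilon t-d(t,u)},\qquad \mathbb E_{\mu_t}d(t,u)-\varepsilon t\le1-(1-a)t.\tag{5}$$

*Proof.* By (4),
$$\int u^t\,d\mu_0=(at/e)^t.\tag{6}$$
Expanding $e^u$ and using (3) gives $\int e^ud\mu_0=\nu$. The law $\mu_0$ is a mixture of exponential laws with rates $e^{\varepsilon+\Phi(\theta)}>1$, so the density of $q$ is decreasing.

Weighting the $t=0$ law of $(G,\Theta)$ by $u^t=a^tG^te^{-t\Phi(\Theta)}$ produces the law with parameter $t$. Thus $d\mu_t=(at/e)^{-t}u^t\,d\mu_0$, which gives the identity in (5).

For $t>0$, differentiating the logarithm of (6) gives $\mathbb E_{\mu_t}\log u=\log(at)$. Hence
$$\mathbb E_{\mu_t}d(t,u)-\varepsilon t=\mathbb E_{\mu_t}u-t\le a(t+1)-t.$$
This also holds at $t=0$. ∎

### 4.2 A gradient bound

**Lemma 5.** For each $t\ge0$, one can write $u\sim\mu_t$ as a function of two independent log-concave variables $\xi,\zeta$ with variances at most 2, so that $d(t,u)$ is locally Lipschitz in $(\xi,\zeta)$ and
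$$\mathbb E\|\nabla_{\xi,\zeta}\,d(t,u)\|_2^2\le C\big(1+(1-a)t\big).$$

*Proof.* Put $\xi=\sqrt{t+1}\,\log G$. It is log-concave, with variance $(t+1)\sum_{j\ge1}(t+j)^{-2}\le2$.

The density of $V$ is proportional to $e^{-tv}\rho(v)$, where $\rho(\Phi(\theta))=1/(\pi\Phi'(\theta))$. By Section 2, $\rho$ is a decreasing probability density and $e^{-v}/\rho(v)\le C$. Let $\zeta=-\log\overline F(V)$, where $\overline F$ is the tail function of $V$. Then $\zeta$ is standard exponential, and
$$\frac{dV}{d\zeta}=\int_0^\infty e^{-tv}\frac{\rho(V+v)}{\rho(V)}\,dv\le\min\Big\{\frac1t,\frac1{\rho(V)}\Big\}.$$
Consequently
$$t\frac{dV}{d\zeta}\le1,\qquad e^{-V}\frac{dV}{d\zeta}\le\frac C{1+t},\qquad 1-e^{-V}\le\frac{C\zeta}{1+t},$$
where the third bound follows by integrating the second.

The derivative of $d(t,u)$ in $\log u$ is $u-t$. So
$$|\partial_\zeta d|\le(t+Ge^{-V})\frac{dV}{d\zeta}\le1+\frac{CG}{1+t},$$
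which has bounded second moment. Also
$$\sqrt{t+1}\,|\partial_\xi d|=|u-t|\le \frac{CG\zeta}{1+t}+|G-t|+(1-a)t.$$
Since $\mathbb E(G-t)^2=t+2$, this gives $\mathbb E(\partial_\xi d)^2\le C(1+(1-a)^2t)$. ∎

### 4.3 The probability of covering a point

**Lemma 6.** If $u\sim Q=q^{\otimes K}$, then for every $x\in\Delta$,
$$Q\big(D(x\,\|\,u/|u|)\le\varepsilon\big)\ge cK^{-2}\nu^{-(K-1)}.$$

*Proof.* For $s\ge0$ define
$$Y_s(u)=\sum_id(sx_i,u_i)-\varepsilon s,\qquad Q_s=\bigotimes_i\mu_{sx_i}.$$
Write $\mathbb E_s$ for expectation under $Q_s$, and take gradients in the $2K$ variables supplied by Lemma 5. Lemmas 4 and 5 give
$$\frac{dQ_s}{dQ}=\nu^Ke^{-Y_s},\qquad \mathbb E_sY_s\le K-(1-a)s,\qquad \mathbb E_s\|\nabla Y_s\|_2^2\le C\big(K+(1-a)s\big).\tag{7}$$

*Step 1: choosing $s$.* Let $s_1=LK/(1-a)$. By Fact A and (7), the median of $Y_{s_1}$ under $Q_{s_1}$ is at most $K-LK+C\sqrt{(1+L)K}$. This is at most $-1$ if $L$ is a large absolute constant. On the other hand, $Y_0=|u|>0$.

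The map $s\mapsto Q_s(Y_s\le-1)$ is continuous on $[0,\infty)$. Indeed, $Y_s(u)$ is continuous in $s$, so the densities in (7) vary continuously in $L^1(Q)$ by Scheffé's lemma. The level sets of $Y_s$ are null because $Y_s$ is analytic and nonconstant in $u$.

We can therefore fix $s\in(0,s_1]$ for which $-1$ is a median of $Y_s$ under $Q_s$.

*Step 2: mass near the median.* Let $p=Q_s(-2\le Y_s\le0)$, and let $F$ be $Y_s+1$ truncated to $[-1,1]$. Then $F$ has median 0. By Fact A, Cauchy–Schwarz and (7),
$$1-p\le\mathbb E_s|F|\le C\,\mathbb E_s\big[\mathbf 1_{\{-2\le Y_s\le0\}}\|\nabla Y_s\|_2\big]\le C\sqrt{pK}.$$
Hence $p\ge c/K$. Write $\Omega_r=\{u:Y_r(u)\le0\}$. Changing measure by (7),
$$Q(\Omega_s)\ge e^{-2}p\,\nu^{-K}\ge cK^{-1}\nu^{-K}.\tag{8}$$

*Step 3: gaining a factor $\nu$ from the radial direction.* Let $\Omega=\{u:D(x\|u/|u|)\le\varepsilon\}$. By (1) and homogeneity, for $r>0$,
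$$Y_r(u)=r\big[D(x\,\|\,u/|u|)+g(|u|/r)-\varepsilon\big].$$
So $\Omega_r=r\Omega_1\subset\Omega$. Because $q$ has a decreasing density, $Q(\Omega_r)\ge(r/s)^KQ(\Omega_s)$ for $r\le s$.

If $u\in\Omega_r$, then $g(|u|/r)\le\varepsilon$. The interval $\{v:g(e^v)\le\varepsilon\}$ has left endpoint $\log(1-1/\nu)$. Since $g(e^v)\ge g(e^{-v})$ for $v\ge0$, its length is at most $-2\log(1-1/\nu)\le2/(\nu-1)$. Fubini's theorem gives
$$\frac{Q(\Omega_s)}K\le\int_0^sQ(\Omega_r)\frac{dr}r\le\frac2{\nu-1}Q(\Omega).$$
Together with $Q(\Omega_s)\le Q(\Omega)$, this yields $\nu\,Q(\Omega_s)\le(2K+1)Q(\Omega)$. Now apply (8). ∎

### 4.4 From single points to a cover

We follow Rogers's idea [15] of choosing centres at random and then filling the gaps.

First we need a stability estimate. Let $k(r)=d(r^2,1)$, so that $k'(r)=4r\log r$. The behaviour at $0$, $1$ and $\infty$ shows that $|k'|\le C(\sqrt k+k)$. By homogeneity, for $w\ge\beta>0$,
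$$|\partial_v\,d(v^2,w)|\le C\Big(\sqrt{d(v^2,w)}+\frac{d(v^2,w)}{\sqrt\beta}\Big)\le \frac{C_1}{\sqrt\beta}\big(d(v^2,w)+\beta\big).$$
Thus $v\mapsto\log(d(v^2,w)+\beta)$ is $C_1/\sqrt\beta$-Lipschitz on $[0,\infty)$.

Put $\varepsilon'=e^{-3/K}\varepsilon$, $\beta=\varepsilon'/K^2$ and $\delta=c_1/(K^2\nu)$. By (2), a small absolute constant $c_1\le1$ ensures $C_1\delta/\sqrt\beta\le1/K$.

Suppose $x,y,z\in\Delta$ satisfy $\|\sqrt x-\sqrt y\|_2\le\delta$ and $D(y\|z)\le\varepsilon'$. Let $w_i=z_i+\beta$. Then $\sum_id(y_i,w_i)\le\varepsilon'+K\beta$. By (1) and the Lipschitz bound,
$$D(x\,\|\,w/|w|)\le\sum_id(x_i,w_i)\le e^{1/K}(\varepsilon'+2K\beta)\le\varepsilon.\tag{9}$$

Let $\mathcal Y\subset\Delta$ be a maximal $\delta$-separated set for the distance $\|\sqrt x-\sqrt y\|_2$. By (9), it suffices to cover $\mathcal Y$ with KL radius $\varepsilon'$. The Euclidean balls of radius $\delta/2$ about the points $\sqrt y$ are disjoint and lie in the shell with radii $1\pm\delta/2$. Comparing volumes,
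$$|\mathcal Y|\le2K(1+2/\delta)^{K-1}\le(C_2K^2\nu)^{K-1}.$$

By (2), $\nu(\varepsilon')^{K-1}\le e^{3/2}\nu^{K-1}$. So Lemma 6, applied at radius $\varepsilon'$, provides a random centre that covers each $y$ with probability at least $p_0=cK^{-2}\nu^{-(K-1)}$.

Draw $m=\lceil p_0^{-1}(K-1)\log(C_2K^2)\rceil$ independent centres. The expected number of uncovered points of $\mathcal Y$ is at most $|\mathcal Y|e^{-mp_0}\le\nu^{K-1}$. Fix an outcome with at most that many uncovered points, and add each of them as a centre. The total is at most $CK^3(\log K)\nu^{K-1}$. ∎

### 4.5 Proof of Corollary 2

Put $\psi(r)=\Psi(e^r)$, $r=\log M/(K-1)$ and $\kappa=C\log K/K$. Theorem 1 gives $A\ge\psi(r+\kappa)$, and $R\le\psi(r-\kappa)$ if $r>\kappa$. The series for $\Psi$ gives
$$|(\log\psi)'(r)|\le\frac{2}{1-e^{-r}}\le2\Big(1+\frac1r\Big).$$
If $\log M\ge\log^2K$, both bounds are therefore $\psi(r)\big(1+O(\log K/K+\log K/\log M)\big)$.

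If $\log 2\le\log M<\log^2K$, then $\psi(r)$ and $\psi(r+\kappa)$ both equal $\log K+O(\log\log K)$. The uniform distribution as a single codeword gives $R\le\log K$. ∎

## 5. Scalar quantizers: the worst case

The product formula for $\sinh$ gives
$$\chi(h)=\sum_{j\ge1}\log\Big(1+\frac{h^2}{4\pi^2j^2}\Big),\qquad\varphi(h)=\chi(h)+\sum_{j\ge1}\frac{2h^2}{h^2+4\pi^2j^2}.$$
Both are increasing concave functions of $h^2$, with $\chi\sim h^2/24$ and $\varphi\sim h^2/8$ at 0. Also $\chi\sim h/2$ at infinity. Hence, for $F\in\{\chi,\varphi\}$ and $\lambda\ge1$,
$$F(h)\le F(\lambda h)\le\lambda^2F(h),\qquad F(h)\ge c\min(h,h^2).\tag{10}$$

For $0\le a<b$, let $\ell_{a,b}$ be the affine function that agrees with $x\log x$ at $a$ and $b$. Define the *chord gap* $J_{a,b}(x)=\ell_{a,b}(x)-x\log x$. It is nonnegative on $[a,b]$ and nonpositive elsewhere. If $a>0$, then
$$\max_{x>0}J_{a,b}(x)/x=\varphi(\log(b/a)),\tag{11}$$
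and the maximum is attained in $(a,b)$. To see this, scale to $a=1$, $b=e^h$. Then $J(x)/x=m(1-1/x)-\log x$ with $m=he^h/(e^h-1)$. The maximum is at $x=m$ and equals $g(m)=\varphi(h)$.

### Upper bound in Theorem 3(b)

Put
$$\gamma=\tfrac12K\log K,\qquad W(T)=\sinh^2(T/2),\qquad\Lambda=2\operatorname{arcsinh}\sqrt\gamma=\log K+O(\log\log K).$$
Write $\gamma x_i=W(T_i)$ with $T_i\in[0,\Lambda]$, and quantize $T_i$ into $N$ intervals of length $h=\Lambda/N$. This is the approximate minimax compander of [1]. We change only its decoder.

Let $[a,b]=[W(T_0),W(T_0+h)]$ be a cell in the variable $w=\gamma x_i$. Since $W+1=\cosh^2(T/2)$, we have $(b+1)/(a+1)\le e^h$.

The difference $J_{a,b}(w)-J_{a+1,b+1}(w+1)$ is the chord gap of a function with second derivative $1/(v(v+1))$. The Green kernel of $[a,b]$ at $(w,v)$ is at most $v-a$. So for $w\in[a,b]$ this difference is at most
$$\int_a^b\frac{v-a}{v(v+1)}\,dv=\int_{T_0}^{T_0+h}\frac{W(T)-W(T_0)}{W'(T)}\,dT\le\min(h,h^2).$$
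Here we used $W'=\sqrt{W(W+1)}\ge W$ and the convexity of $W$. By (10) and (11),
$$J_{a,b}(w)\le\varphi(h)(w+C)\qquad\text{for all }w\ge0.\tag{12}$$

Represent the cell by the $y>0$ for which $1+\log y+\varphi(h)$ is the slope of $\ell_{a,b}$. For $w\in[a,b]$,
$$d(w,y)-\varphi(h)w\le\ell_{a,b}(w)-w\big(1+\log y+\varphi(h)\big)+y.$$
The right side does not depend on $w$. At $w=y$ it equals $J_{a,b}(y)-\varphi(h)y$, which is at most $C\varphi(h)$ by (12).

Let $z$ be the normalized vector of representatives. Summing over coordinates, dividing by $\gamma$ and using (1),
$$D(x\|z)\le(1+CK/\gamma)\,\varphi(\Lambda/N)\qquad\text{for all }x\in\Delta.$$
By (10), this is the required upper bound.

### Lower bound in Theorem 3(b)

Let $K$ be large, $\beta=1/\log K$, and $0<h<\log(\beta K)/N$. Fix an $N$-level scalar quantizer. By pigeonhole, each coordinate $i$ has a cell containing an interval $[a_i,b_i]\subset[1/K,\beta]$ with $b_i=e^ha_i$. Let $J_i=J_{a_i,b_i}$, and let $m_i$ be the maximizer in (11).

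Since $1/K<m_i<\beta$, there is $k<K$ with $\sigma=\sum_{i\le k}m_i\in(1-\beta,1]$. Consider the polytope
$$\Pi=\{x\in\Delta:\ x_i\in[a_i,b_i]\ (i\le k),\ \ x_{k+1}=1-\sigma,\ \ x_i=0\ (i>k+1)\}.$$
All its points have the same reconstruction $z$. At each vertex, at most one of the first $k$ coordinates lies strictly inside its interval. By (11), every vertex therefore satisfies $\sum_{i\le k}J_i(x_i)\le\beta\varphi(h)$.

Write $m=(m_1,\dots,m_k,1-\sigma,0,\dots,0)\in\Pi$ as the mean of a random vertex $X$. Then
$$\max_{x\in\Pi}D(x\|z)\ge\mathbb ED(X\|z)\ge\mathbb ED(X\|m)=\sum_{i\le k}\big(J_i(m_i)-\mathbb EJ_i(X_i)\big)\ge(1-2\beta)\varphi(h).$$
Let $h\uparrow\log(\beta K)/N$ and apply (10). ∎

## 6. Scalar quantizers: the average case

### Upper bound in Theorem 3(a)

We apply the standard device of dithering to the same compander. Let $h=\Lambda/(N-1)$, and round each $T_i$ to the nearest point of a uniformly shifted grid of spacing $h$. For each shift, at most $N$ grid points are used. A fixed $T$ is rounded to $T+U$, with $U$ uniform on $[-h/2,h/2]$.

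Put $\kappa=\min(h^2,1)$, and represent $w=W(T)$ by
$$y=e^{-\chi(h)}\big(W(T+U)+\kappa\big).$$
Since $W+\frac12=\frac12\cosh T$ and $\mathbb E\cosh(T+U)=e^{\chi(h)}\cosh T$, we have $\mathbb Ey\le w+\chi(h)/2+\kappa$.

Let $F=\log(W+\kappa)$. Direct differentiation gives
$$|F'|\le\kappa^{-1/2},\qquad F''=\frac{(\kappa-\frac12)W+\frac\kappa2}{(W+\kappa)^2}\ge-\frac1{2(W+\kappa)}.$$
If $h\ge1$, then $F$ is convex, so $\mathbb EF(T+U)\ge F(T)$. If $h<1$, the first bound gives $W+\kappa\ge e^{-1/2}(w+\kappa)$ within distance $h/2$ of $T$. Taylor's formula then gives $\mathbb EF(T+U)\ge F(T)-h^2/(24(w+\kappa))$.

In both cases $w\big(\log w-\mathbb EF(T+U)\big)\le\kappa$. Hence, by (10),
$$\mathbb E\,d(w,y)\le\chi(h)w+\chi(h)/2+2\kappa\le\chi(h)(w+C).$$
Normalize the representatives. By (1), for every $x\in\Delta$ the loss averaged over shifts is at most
$$(1+CK/\gamma)\,\chi\big(\Lambda/(N-1)\big)=(1+o(1))\,\chi(\log K/N).$$
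For each prior, some fixed shift does at least as well.

### Lower bound in Theorem 3(a)

The difficulty is that the decoder can exploit the constraint $\sum x_i=1$. We show that revealing even the exact sum of the first $K-1$ coordinates helps very little.

**The prior.** Fix $0<\eta<1/10$ and put $\beta=K^{-\eta}$. Let $X_1,\dots,X_{K-1}$ be independent with density $\lambda x^{-2}$ on $[\beta e^{-L},\beta]$, where $\lambda=\beta/(e^L-1)$. Let $S$ be their sum, and choose $L$ so that
$$\mathbb ES=(K-1)\lambda L=1-\eta.$$
Then $L=(1-\eta+o(1))\log K$. So $(1-2\eta)\log K\le L\le\log K$ for large $K$.

Take as prior the law of $(X_1,\dots,X_{K-1},1-S)$ conditioned on $S\le1$. Expectations below refer to the unconditioned law. We have $\operatorname{Var}S\le\beta$, and $S\le(S-\mathbb ES)^2/\eta^2$ when $S>1$. Hence
$$\mathbb E[S\mathbf 1_{\{S>1\}}]\le\beta/\eta^2.\tag{13}$$

**Refining the cells.** Fix an $N$-level scalar quantizer, and let $\mathcal L$ be its average loss under this prior. Refine each of its partitions of $[\beta e^{-L},\beta]$ by the partition into $\lceil\eta N\rceil$ intervals of equal logarithmic length $H=L/\lceil\eta N\rceil$. Each refined partition has at most $(1+\eta)N$ cells of positive length.

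Let $[a_i,b_i]$ be the refined cell of $X_i$. On $\{S\le1\}$, the reconstruction $z$ is a function of these cells and of $S$. Let $\hat z_i$ be the point of $[a_i,b_i]$ nearest to $z_i$, so that $d(X_i,\hat z_i)\le d(X_i,z_i)$. On $\{S>1\}$ put $\hat z_i=a_i$.

Set $\omega=(e^H-1)^2$. For $x,y\in[a_i,b_i]$,
$$0\le d(x,y)\le(x-y)^2/y\le\omega a_i.\tag{14}$$
The divergence between probability vectors is the sum of $d$ over their coordinates. So (13) and (14) give
$$\mathcal L\ge\mathbb E\sum_{i<K}d(X_i,\hat z_i)-\omega\beta/\eta^2.\tag{15}$$

**The loss when $S$ is not revealed.** Condition on all the cells. The $X_i$ remain independent. Let $l_i=\log(b_i/a_i)$. The conditional mean of $X_i$ is $m_i=l_i/(a_i^{-1}-b_i^{-1})$, and the conditional mean of $X_i\log X_i$ is $m_i\log\sqrt{a_ib_i}$. Therefore
$$e_i:=\min_y\mathbb E[d(X_i,y)\mid\text{cells}]=m_i\log\frac{\sqrt{a_ib_i}}{m_i}=m_i\chi(l_i).$$
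A cell of logarithmic length $l$ contributes $\lambda l$ to $\mathbb EX_i$. The function $\chi$ is a log-moment generating function, so $l\chi(l)$ is convex on $[0,\infty)$. By Jensen's inequality,
$$\mathbb E\sum_{i<K}e_i=\lambda\sum_{i<K}\sum_{\text{cells of }i}l\,\chi(l)\ge(1-\eta)\,\chi\Big(\frac L{(1+\eta)N}\Big).\tag{16}$$

**The effect of revealing $S$.** Continue to condition on the cells. Let $I$ index the $r=\lceil K^{\eta/2}\rceil$ coordinates with the largest widths $b_j-a_j$. Fix $i\notin I$ and put $S_i=S-X_i$. We claim that
$$\mathrm{TV}(S_i,S_i+v)\le\theta:=5e^H/\sqrt r\qquad(0\le v\le b_i-a_i).\tag{17}$$

For $j\in I$, the density of $X_j$ is at least $e^{-2H}$ times the uniform density on its cell. So we can generate the $X_j$, $j\in I$, as independent mixtures in which a number $n\sim\mathrm{Bin}(r,e^{-2H})$ of them are drawn uniformly.

Condition on which ones these are, and suppose $n\ge1$. Their sum has a log-concave density $f$ with variance at least $n(b_i-a_i)^2/12$. Since $f$ is unimodal, its total variation distance from its shift by $v$ is at most $v\sup f$. By Fact B this is at most $\sqrt{12/n}$. Adding the other independent summands cannot increase the distance.

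For every $n\ge0$, the conditional distance is thus at most $\sqrt{24/(n+1)}$. Since $\mathbb E\frac1{n+1}\le e^{2H}/(r+1)$, Jensen's inequality proves (17).

By (17), the pair $(X_i,S)$ is within $\theta$ in total variation of $(X_i,S_i+a_i)$, whose components are independent. With (14), this gives
$$\mathbb E[d(X_i,\hat z_i)\mid\text{cells}]\ge e_i-\theta\omega a_i\qquad(i\notin I).$$
For $i\in I$, (14) gives $e_i\le\omega\beta$. Also $\mathbb E\sum a_i\le1$. Combining these bounds with (15) and (16),
$$\mathcal L\ge(1-\eta)\,\chi\Big(\frac L{(1+\eta)N}\Big)-\omega\big(r\beta+\theta+\beta/\eta^2\big).\tag{18}$$

**Conclusion.** Put $h=\log K/N$, so that $H\le h/\eta$. By (10), the first term in (18) is at least $(1-7\eta)\chi(h)$. Also
$$\omega\le e^{2H}\min(H,1)^2\le C\eta^{-2}e^{2H}\chi(h).$$
If $N\ge24/\eta^2$, then $e^{3H}\le K^{\eta/8}$, so the error term in (18) is $O_\eta(K^{-\eta/8})\chi(h)$. Hence $\mathcal L\ge(1-8\eta)\chi(h)$ for all large $K$, uniformly in such $N$.

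The prior has a density and does not depend on $N$. The class of scalar quantizers is invariant under permutations of the coordinates. So the bound holds for every permuted prior, and therefore for their average, which is symmetric. Replacing $\eta$ by $\eta/8$ completes the proof. ∎
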